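\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Co}{{\mathcal C}}
\newcommand{\p}{\partial}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Mass and restriction bounds up to corners]{A short proof of
non-concentration and restriction bounds for Neumann eigenfunctions of
planar domains with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi_h$ be an $L^2$-normalized Neumann eigenfunction, with eigenvalue
$h^{-2}$, of a bounded piecewise smooth Lipschitz domain
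$\Omega\subset\R^2$. Using a single multiplier tangent to the boundary, we
show (Theorem \ref{T:mass}) that
$$\|\phi_h\|^2_{L^2(B(p,r)\cap\Omega)}=O(r),\qquad r\ge h,$$
uniformly in $p\in\overline\Omega$. This contains the non-concentration
theorem of Christianson and Toth, in which $\Omega$ is convex and
$r=h^\delta$ with $\delta<1$. Reflection and Plancherel's theorem then give
(Theorem \ref{T:trace})
$$\|\phi_h\|_{L^2(\Gamma)}=O(h^{-1/4})$$
on every flat edge $\Gamma$, up to the corners. This is their restriction
theorem, without its $h^{-\epsilon}$ loss or its admissibility hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mass in small balls}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain, for instance a
bounded convex one. We call $\Omega$ \emph{piecewise smooth} if $\p\Omega$
is a finite union of compact regular $C^\infty$ arcs, the \emph{edges},
which meet only at their endpoints. These endpoints form the set $\Co$ of
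\emph{corners}. The angle at a corner may equal $\pi$, so smooth domains and
the stadium are included. We consider solutions $\phi_h\in H^1(\Omega)$ of
\begin{equation}\label{E:eig}
-h^2\Delta\phi_h=\phi_h\ \text{ in }\Omega,\qquad
\p_\nu\phi_h=0\ \text{ on }\p\Omega,\qquad \|\phi_h\|_{L^2(\Omega)}=1,
\end{equation}
in the usual weak sense.

On a closed manifold, a normalized eigenfunction has mass $O(r)$ in any ball
of radius $r\ge h$; see Sogge \cite{So}, who uses the wave group.
Christianson and Toth \cite[Theorem 1]{CT1} proved this bound at each point
of the closure of a convex piecewise smooth planar domain, for $r=h^\delta$
and $0\le\delta<1$. Their argument, revised in \cite{CT2}, computes
commutators with two vector fields and cancels the resulting boundary terms
against each other. It treats edges and corners separately, and it passes
from $\delta=1/2$ to $\delta=2/3$ and then to all $\delta<1$ by induction.
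In \cite{CT3} they treat $r\ge Ch$ on manifolds of dimension at least three
with smooth boundary, by a microlocal factorization together with boundary
trace estimates.

Our main purpose is to give a short proof of the planar theorem, in the
following stronger form.

\begin{theorem}\label{T:mass}
Let $\Omega\subset\R^2$ be a bounded, piecewise smooth Lipschitz domain.
There is a constant $C$, depending only on $\Omega$, such that every
solution of \eqref{E:eig} satisfies
$$\int_{B(p,r)\cap\Omega}\big(|\phi_h|^2+|h\nabla\phi_h|^2\big)\le Cr
\qquad\text{for all } p\in\overline\Omega \text{ and } r\ge h.$$
In particular,
$\|\phi_h\|^2_{L^2(B(p,h^\delta)\cap\Omega)}\le Ch^\delta$ for
$0\le\delta\le1$ and $h\le1$.
\end{theorem}

\begin{remark}
The proof uses one multiplier for all centres and all scales. It involves no
induction and no estimate of a boundary integral. The only regularity result
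needed is the classical local one \cite[Chapter 4]{McL}: a weak solution of
\eqref{E:eig} belongs to $C^\infty(\overline\Omega\setminus\Co)$ and
satisfies the boundary condition pointwise on $\p\Omega\setminus\Co$.
\end{remark}

\begin{remark}
The multiplier is a truncation of the one used by Perthame and Vega
\cite{PV} for the Helmholtz equation in $\R^n$, which descends from Morawetz
\cite{Mo}. Working with the supremum over $r$ of $r^{-1}$ times the energy
in a ball of radius $r$ is also taken from \cite{PV}. Radial multipliers
have been used at straight corners by Baskin, Marzuola and Wunsch \cite{BMW}
and by Christianson \cite{Ch}. Tangency to the boundary is implicit in
\cite{CT1}: the two fields used there add up to a tangent field, which
explains the cancellations. What we add is an explicit bending of the radial
field that fits curved edges and corners alike (Lemma \ref{L:field}), and
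the resulting local inequality (Proposition \ref{P:mono}).
\end{remark}

\begin{remark}
Theorem \ref{T:mass} is sharp at every scale. On a circular sector of radius
one with vertex $0$, the function $J_0(|z|/h)$ is a Neumann eigenfunction
whenever $J_0'(1/h)=0$. Since $\int_0^TJ_0(t)^2\,t\,dt$ is comparable to $T$
for $T\ge1$, its normalized mass in $B(0,r)$ is comparable to $r$ for
$h\le r\le1$.
\end{remark}

\subsection{Restriction to flat edges}
The trace theorem gives $\|\phi_h\|_{L^2(\p\Omega)}=O(h^{-1/2})$, and for
smooth domains Tataru \cite{Ta} improved this to $O(h^{-1/3})$. On interior
geodesic segments, Burq, G\'erard and Tzvetkov \cite{BGT} proved the bound
$O(h^{-1/4})$. The second theorem of \cite{CT1} gives
$O_\epsilon(h^{-1/4-\epsilon})$ on a flat edge of a convex domain with
corners. It assumes an admissibility condition, which prevents certain
reflected rays from meeting a corner, and it is proved with layer potentials
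and Fourier integral operators with fold singularities. That paper also
discusses the sharpness of the exponent, and reports that Blair removed the
$\epsilon$ for polygons. We obtain the following.

\begin{theorem}\label{T:trace}
Let $\Omega$ be as in Theorem \ref{T:mass} and let $\Gamma$ be a flat edge.
There are constants $C,h_0>0$ such that every solution of \eqref{E:eig} with
$h\le h_0$ satisfies
$$\|\phi_h\|_{L^2(\Gamma)}\le Ch^{-1/4}.$$
\end{theorem}

As in \cite{CT1}, non-concentration controls the part of $\Gamma$ nearest
the corners. We use it on the rest of $\Gamma$ as well. At distance about
$t$ from a corner, $\phi_h$ extends by reflection to a disc of radius about
$t$. The interior restriction bound, rescaled to this disc and combined with
Theorem \ref{T:mass}, gives a contribution $O((t/h)^{1/2})$ to
$\|\phi_h\|^2_{L^2(\Gamma)}$. These contributions form a geometric series.

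We write $z=(x,y)$ for points of $\R^2$, $\|A\|$ for the operator norm of a
matrix, and $\one_U$ for the indicator function of $U$. Balls are open. The
notation $f\lesssim g$ means $f\le Cg$ with $C$ depending only on $\Omega$.
By taking real and imaginary parts we may assume that $\phi=\phi_h$ is real.

\section{Non-concentration: proof of Theorem \ref{T:mass}}

We first describe the idea at the vertex $0$ of a straight wedge. The field
$z/\max(|z|,r)$ is tangent to both sides, so its Rellich identity has no
boundary term. Its derivative is nonnegative and equals $r^{-1}I$ in
$B(0,r)$, so the identity controls $r^{-1}$ times the energy in that ball.
The error is at most $h/r$ times the supremum of the same quantity over
larger radii, and can be absorbed when $r\ge2h$. Curved sides require only a
quadratic correction to the field $z$, and this changes the derivative of
the multiplier by a bounded amount.

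\subsection{Two identities}
Put
$$\xi=h\nabla\phi,\qquad e=|\xi|^2+\phi^2,\qquad \ell=|\xi|^2-\phi^2,\qquad
E_p(r)=\int_{B(p,r)\cap\Omega}e .$$
Testing \eqref{E:eig} against $w\phi$, with $w$ Lipschitz, gives
\begin{equation}\label{E:equi}
\int_\Omega w\ell=-h\int_\Omega\phi\;\xi\cdot\nabla w .
\end{equation}
The case $w=1$ shows that $\int_\Omega e=2$. For a $2\times2$ matrix $A$ let
$$Q(A)=2\,\xi\cdot A\xi-\ell\,\tr A .$$
This is linear in $A$, and $|Q(A)|\le4\|A\|e$. The second identity is the
classical one of Rellich.

\begin{lemma}\label{L:rellich}
Let $X$ be a Lipschitz vector field on $\R^2$ which vanishes on $\Co$ and is
tangent to $\p\Omega\setminus\Co$. Then $\int_\Omega Q(DX)=0$.
\end{lemma}

\begin{proof}
Since $D\xi$ is symmetric and $\dv\xi=-\phi/h$,
$$\dv\big(2(X\cdot\xi)\xi\big)=2\,\xi\cdot DX\,\xi+X\cdot\nabla\ell,
\qquad\text{so}\qquad \dv\big(2(X\cdot\xi)\xi-\ell X\big)=Q(DX).$$
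Suppose that $X$ vanishes near $\Co$. Then $2(X\cdot\xi)\xi-\ell X$ is
Lipschitz on $\overline\Omega$, and its normal component vanishes because
$\xi\cdot\nu=X\cdot\nu=0$. The divergence theorem gives the claim.

In general, apply this to $X_\epsilon=\theta(\dist(z,\Co)/\epsilon)X$, where
$\theta$ is smooth, $\theta=0$ on $[0,1]$ and $\theta=1$ on $[2,\infty)$.
As $|X|=O(\dist(z,\Co))$, the matrices $DX_\epsilon$ are uniformly bounded,
and they tend to $DX$ almost everywhere as $\epsilon\to0$. Since
$e\in L^1(\Omega)$, dominated convergence applies.
\end{proof}

\subsection{An almost radial tangent field}

\begin{definition}
A ball $B(p,R)$ is \emph{good} if it contains no corner other than possibly
$p$, and if it carries a $C^1$ vector field $F$, tangent to
$\p\Omega\setminus\Co$, with
\begin{equation}\label{E:good}
F(p)=0,\qquad \|DF(z)-I\|\le|z-p|/R .
\end{equation}
\end{definition}

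\begin{lemma}\label{L:field}
There is $c=c(\Omega)\in(0,1]$ such that $B(p,R_p)$ is good for every
$p\in\overline\Omega$, where
$$R_p=\dist(p,\p\Omega)\ \text{ if }p\in\Omega,\qquad
R_p=c\,\dist(p,\Co\setminus\{p\})\ \text{ if }p\in\p\Omega .$$
\end{lemma}

\begin{proof}
If $p\in\Omega$, take $F=z-p$. For boundary points, cover $\p\Omega$ by
finitely many open rectangles, in each of which it is, after a rotation, a
Lipschitz graph $y=g(x)$. Away from the corners these functions $g$ are
smooth, with $|g'|,|g''|\le K$ for a single constant $K$. Choose $c$ so
small that $c(1+K)\le1$ and that, for every $p\in\p\Omega$, the ball
$B(p,R_p)$ lies in one of the rectangles and $KR_p\le1$.

Translate $p$ to the origin, so that $g(0)=0$. The points of the graph with
$0<|x|<R_p$ are at distance less than $(1+K)R_p$ from $p$, so none of them
is a corner. Define
$$F(x,y)=\big(x,\;y+k(x)\big),\qquad k(x)=xg'(x)-g(x),\qquad k(0)=0 .$$
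On the graph, $F=x\,(1,g'(x))$ is tangent. The function $k$ is continuous,
and $k'(x)=xg''(x)$ for $x\ne0$. Hence $k$ is $C^1$, even if $g'$ jumps at
$0$, and $\|DF-I\|=|k'(x)|\le K|x|\le|z|/R_p$.
\end{proof}

\subsection{The main estimate}

\begin{proposition}\label{P:mono}
If $B(p,R)$ is good and $2h\le r\le R$, then
$$\frac{E_p(r)}{r}\le18\,\frac{E_p(R)}{R}.$$
\end{proposition}

\begin{proof}
Take $p=0$, and write $E=E_0$ and $U=\{r<|z|<R\}$. Let
$$w(z)=\Big(\frac1{\max(|z|,r)}-\frac1R\Big)_+,\qquad\text{so that}\qquad
0\le w\le\frac1{|z|},\quad \nabla w=-\one_U\frac z{|z|^3}.$$
Lemma \ref{L:rellich} applies to $X=wF$, extended by zero outside $B(0,R)$.
By \eqref{E:good} we have $|F-z|\le|z|^2/R$, and therefore
$$\|DX-D(wz)\|\le w\,\|DF-I\|+|\nabla w|\,|F-z|\le2/R
\qquad\text{in }B(0,R).$$
It follows that
\begin{equation}\label{E:upper}
\int_\Omega Q(D(wz))\le8\,\frac{E(R)}R .
\end{equation}

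Now $D(wz)=wI-\one_U|z|^{-1}\Pi$, where $\Pi$ is the orthogonal projection
onto the direction of $z$. Since $Q(I)=e-\ell$ and
$Q(\Pi)\le2|\xi|^2-\ell=e$,
$$Q(D(wz))\ge\Big(w-\frac{\one_U}{|z|}\Big)e-w\ell
=\Big(\frac{\one_{B(0,r)}}r-\frac{\one_{B(0,R)}}R\Big)e-w\ell$$
almost everywhere. Insert this in \eqref{E:upper}, and use \eqref{E:equi}
and $|\phi\xi|\le e/2$. We obtain
\begin{equation}\label{E:key}
\frac{E(r)}r\le9\,\frac{E(R)}R+h\int_{U\cap\Omega}\frac e{2|z|^2}.
\end{equation}

Let $S=\sup_{2h\le s\le R}E(s)/s$, which is finite. Writing
$\frac12|z|^{-2}=\int_{|z|}^\infty s^{-3}\,ds$ and using Fubini's theorem,
$$h\int_{U\cap\Omega}\frac e{2|z|^2}
\le h\int_r^\infty\frac{E(\min(s,R))}{s^3}\,ds\le\frac hr\,S\le\frac S2 .$$
Taking the supremum over $r\in[2h,R]$ in \eqref{E:key} gives
$S\le9E(R)/R+S/2$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:mass}]
Let $M(p)=\sup_{r\ge2h}E_p(r)/r$. For $r\ge h$ we have
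$E_p(r)\le E_p(2r)\le2rM(p)$, so it suffices to bound $M(p)$. By Lemma
\ref{L:field} and Proposition \ref{P:mono},
\begin{equation}\label{E:M}
M(p)\le18\sup_{r\ge\max(R_p,2h)}\frac{E_p(r)}r\le\frac{36}{R_p}.
\end{equation}
This already proves the theorem for each fixed centre.

To make the constant uniform, suppose that $q\in\overline\Omega$ and
$|p-q|\le R_p/c$. Then $B(p,r)\subset B(q,2r/c)$ for $r\ge R_p$, so the
first inequality in \eqref{E:M} gives $M(p)\le(36/c)M(q)$. If $p\in\Omega$,
we may take for $q$ a nearest boundary point. If
$p\in\p\Omega\setminus\Co$, we may take a nearest corner. Thus at most two
steps lead from any $p$ to the finite set $\Co$, on which \eqref{E:M} is
uniform.
\end{proof}

\begin{remark}
The same proof works for Dirichlet eigenfunctions. In that case $\xi$ is
normal to the boundary, so $X\cdot\xi=0$ there and Lemma \ref{L:rellich}
still holds.
\end{remark}

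\section{Restriction bounds: proof of Theorem \ref{T:trace}}

\subsection{The estimate in a disc}
The next lemma is a rescaled Euclidean case of the geodesic restriction
bound of \cite{BGT}. In this case it has a direct proof.

\begin{lemma}\label{L:disc}
Let $R\ge h$, and let $u$ be a smooth solution of $(h^2\Delta+1)u=0$ in
$B(0,2R)$. Then
$$\int_{-R}^R|u(x,0)|^2\,dx\lesssim(hR)^{-1/2}
\int_{B(0,2R)}\big(|u|^2+|h\nabla u|^2\big).$$
\end{lemma}

\begin{proof}
Fix $\chi\in C_0^\infty(B(0,2))$ equal to $1$ on $B(0,1)$. Put
$v=\chi(z/R)u$ and
$$f=hR\,(\Delta+h^{-2})v
=2(\nabla\chi)(z/R)\cdot h\nabla u+\frac hR(\Delta\chi)(z/R)\,u .$$
Then $\|v\|_{L^2}^2+\|f\|_{L^2}^2\lesssim
\int_{B(0,2R)}(|u|^2+|h\nabla u|^2)$. The Fourier transforms satisfy
$\hat f=-m\hat v$, where $m(\sigma,\tau)=hR(\sigma^2+\tau^2-h^{-2})$. With
$s=hR\tau^2$ and $b=m(\sigma,0)$,
$$\int_\R\frac{d\tau}{1+m^2}
=(hR)^{-1/2}\int_0^\infty\frac{ds}{\sqrt s\,(1+(s+b)^2)}
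\le(2+\pi)(hR)^{-1/2},$$
as one sees by splitting the integral at $s=1$. By Plancherel's theorem and
the Cauchy--Schwarz inequality in $\tau$,
\begin{align*}
\int_\R|v(x,0)|^2\,dx
&\lesssim\int_\R\Big|\int_\R\hat v\,d\tau\Big|^2d\sigma
\lesssim(hR)^{-1/2}\int_{\R^2}(1+m^2)|\hat v|^2\\
&\lesssim(hR)^{-1/2}\big(\|v\|_{L^2}^2+\|f\|_{L^2}^2\big).\qedhere
\end{align*}
\end{proof}

\subsection{Summation along the edge}

\begin{proof}[Proof of Theorem \ref{T:trace}]
Choose coordinates in which $\Gamma=[0,L]\times\{0\}$ and $\Omega$ lies
above $\Gamma$ near its interior points. The interior angles at the two ends
are positive, so for some $\kappa\in(0,1]$ the domain contains the triangle
$$T=\{(x,y):0<y<\kappa\min(x,L-x)\}.$$
Let $a=\kappa/4$, and assume that $2h/a\le L/2$. The two ends of $\Gamma$
are treated in the same way, so we consider only $0\le x\le L/2$.

\emph{Away from the corner.} Let $h/a\le t\le L/2$. The upper half of the
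disc $B((t,0),2at)$ lies in $T\cap B(0,2t)$. By the Neumann condition,
$\phi(x,|y|)$ is a $C^2$, hence smooth, solution of the Helmholtz equation
in the whole disc. Lemma \ref{L:disc} with $R=at$ and Theorem \ref{T:mass}
give
$$\int_{(1-a)t}^t\phi(x,0)^2\,dx\lesssim(ht)^{-1/2}E_0(2t)
\lesssim(t/h)^{1/2}.$$
Sum this over those $t=(1-a)^jL/2$, $j\ge0$, for which $t\ge h/a$. The
intervals cover $[h/a,L/2]$ and the series is geometric, so
\begin{equation}\label{E:far}
\int_{h/a}^{L/2}\phi(x,0)^2\,dx\lesssim h^{-1/2}.
\end{equation}

\emph{Near the corner.} For $0<x<h/a$ and $0<s<h$, the point
$z(x,s)=(x+s,\kappa s)$ lies in $T\cap B(0,2h/a)$, and
$|\p_s(\phi^2\circ z)|\le2h^{-1}e\circ z$. The fundamental theorem of
calculus, averaged over $s$, gives
$$\phi(x,0)^2\le\frac3h\int_0^he(z(x,s))\,ds .$$
The linear map $z(x,s)$ has determinant $\kappa$. Hence, by Theorem
\ref{T:mass},
\begin{equation}\label{E:near}
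\int_0^{h/a}\phi(x,0)^2\,dx\le\frac3{\kappa h}\,E_0(2h/a)\lesssim1 .
\end{equation}
Adding \eqref{E:far} and \eqref{E:near} gives
$\|\phi\|^2_{L^2(\Gamma)}\lesssim h^{-1/2}$.
\end{proof}

\begin{thebibliography}{BMW}

\bibitem[BMW]{BMW} D. Baskin, J. L. Marzuola and J. Wunsch,
\emph{Strichartz estimates on exterior polygonal domains}, arXiv:1211.1211.

\bibitem[BGT]{BGT} N. Burq, P. G\'erard and N. Tzvetkov, \emph{Restrictions
of the Laplace--Beltrami eigenfunctions to submanifolds}, Duke Math. J.
\textbf{138} (2007), 445--486.

\bibitem[Ch]{Ch} H. Christianson, \emph{A one point non-concentration
estimate for Laplace eigenfunctions on polygons}, arXiv:1808.03332.

\bibitem[CT1]{CT1} H. Christianson and J. A. Toth, \emph{Non-concentration
and restriction bounds for Neumann eigenfunctions of piecewise $C^\infty$
bounded planar domains}, arXiv:2012.15237.

\bibitem[CT2]{CT2} H. Christianson and J. A. Toth, \emph{Small-scale mass
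estimates for Neumann eigenfunctions: piecewise smooth planar domains},
arXiv:2309.10875.

\bibitem[CT3]{CT3} H. Christianson and J. A. Toth, \emph{Non-concentration
estimates for Laplace eigenfunctions on compact $C^\infty$ manifolds with
boundary}, arXiv:2412.17935.

\bibitem[McL]{McL} W. McLean, \emph{Strongly Elliptic Systems and Boundary
Integral Equations}, Cambridge University Press, 2000.

\bibitem[Mo]{Mo} C. S. Morawetz, \emph{Time decay for the nonlinear
Klein--Gordon equation}, Proc. Roy. Soc. London Ser. A \textbf{306} (1968),
291--296.

\bibitem[PV]{PV} B. Perthame and L. Vega, \emph{Morrey--Campanato estimates
for Helmholtz equations}, J. Funct. Anal. \textbf{164} (1999), 340--355.

\bibitem[So]{So} C. D. Sogge, \emph{Localized $L^p$-estimates of
eigenfunctions: a note on an article of Hezari and Rivi\`ere}, Adv. Math.
\textbf{289} (2016), 384--396.

\bibitem[Ta]{Ta} D. Tataru, \emph{On the regularity of boundary traces for
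the wave equation}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{26}
(1998), 185--206.

\end{thebibliography}

\end{document}
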